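\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Dr}{\operatorname{Dr}}

\title{Positive tropical flag varieties and Bruhat interval subdivisions in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In type A, the nonnegative tropical flag variety parametrizes the regular subdivisions into Bruhat interval polytopes, and positively oriented complete flag matroids are realizable. We prove the analogous statements for every Weyl group. A height function comes from a totally nonnegative flag if and only if each edge of its subdivision is a cover relation in the Bruhat order. By folding, we also identify the nonnegative tropical symplectic and odd-orthogonal partial flag varieties of ranks $k,\dots,n$ with the self-dual part of a type A Dressian.
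\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected, semisimple, $\RR$-split group with a pinning, Borel subgroup $B$, and Weyl group $W$. Let $(G/B)^{\geq 0}$ be Lusztig's nonnegative part of the flag variety \cite{Lus}. Fix a regular dominant integral weight $\lambda$. The extremal weight vectors of the representation $V_\lambda$ give homogeneous coordinates $\Delta_x$ on $G/B$, indexed by $x\in W$. Over the real closed field $\KK=\RR((t^{\RR}))$ of Hahn series, a point $p\in (G/B)^{\geq0}(\KK)$ then has a \emph{valuation}
\[
W\to\RR\cup\{\infty\},\qquad x\mapsto \val\Delta_x(p),
\]
defined up to an additive constant. These functions form the \emph{nonnegative tropical flag variety}.

\medskip
This definition is parametric, and one would like to recognize its points by a polyhedral test. For $M\subseteq W$, let $P(M)$ be the convex hull of $\{x\lambda: x\in M\}$. When $M$ is a Bruhat interval, $P(M)$ is called a \emph{Bruhat interval polytope} \cite{KW,TW}. A \emph{height} is a function $h\colon W\to\RR\cup\{\infty\}$ whose support $\supp h=\{x: h(x)<\infty\}$ is nonempty. It induces a regular subdivision of $P(\supp h)$, whose \emph{cells} we record by their vertex sets
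\[
M_\xi(h):=\{x\in W: h(x)+\langle\xi,x\lambda\rangle\text{ is minimal}\},
\]
where $\xi$ ranges over real coweights. The dimension of a cell $M$ is that of $P(M)$, and an \emph{edge} is a one-dimensional cell.

For Grassmannians, a polyhedral test was found by Speyer and Williams \cite{SW} and by Arkani-Hamed, Lam and Spradlin \cite{ALS}; see also \cite{LPW}. Its special case with values in $\{0,\infty\}$ is da Silva's conjecture that positively oriented matroids are realizable, first proved by Ardila, Rinc\'on and Williams \cite{ARW}. For complete flags in type A, the work of Joswig, Loho, Luber and Olarte, of Boretsky, and of Boretsky, Eur and Williams gives the following.

\begin{thm}[\cite{JLLO,Bor,BEW}]
For $G=SL_N$ and $\lambda=\rho$, a height lies in the nonnegative tropical flag variety if and only if all of its cells are Bruhat intervals.
\end{thm}

We settle the problem of extending this theorem to Coxeter matroids \cite{BGW} of arbitrary Lie type.

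\begin{maintheorem}\label{thm:A}
For any $G$ and $\lambda$, the following are equivalent for a height $h$:
\begin{enumerate}[label=(\arabic*)]
\item $h$ is the valuation of a point of $(G/B)^{\geq0}(\KK)$,
\item every cell of $h$ is a Bruhat interval,
\item every edge of $h$ is a cover relation of the Bruhat order, and
\item $\supp h$ is a Bruhat interval, and (3) holds for the restriction of $h$ to each two-dimensional face of $P(\supp h)$.
\end{enumerate}
\end{maintheorem}

Condition (4) is a finite list of explicit tropical equations (Remark~\ref{rem:equations}). Part (a) of the next statement is a Coxeter analogue of da Silva's conjecture for complete flags.

\begin{cor}\label{cor:main}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A nonempty set $M\subseteq W$ equals $\{x:\Delta_x(p)\neq0\}$ for some real point $p\in(G/B)^{\geq0}$ if and only if every edge of $P(M)$ is a cover relation.
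\item Let $P=P([v,w])$. The regular subdivisions of $P$ into Bruhat interval polytopes, ordered by refinement, are the cones of a complete fan of dimension $\ell(w)-\ell(v)-\dim P$.
\end{enumerate}
\end{cor}

Our strategy for partial flags comes from Barkley, Boretsky, Eur and Gao \cite{BBEG}, who compared Lusztig positivity with Pl\"ucker positivity over $\RR$ in types B and C. Their argument has three steps. They embed $G$ in $GL_N$ compatibly with the pinnings, they extend partial flags to self-dual complete flags, and they show that the parametrized set fills the implicitly defined one by a topological argument. The last step resembles our proof of Theorem~\ref{thm:A}, which uses invariance of domain and works in every type. We carry out the first two steps tropically, and with Theorem~\ref{thm:A} they give a theorem for partial flags.

To state it, let $G=\operatorname{Sp}_{N}$ with $N=2n$, or $G=\operatorname{SO}_{N}$ with $N=2n+1$, where $n\geq2$. Let $G/P_k$ be the variety of isotropic flags $L_k\subset\dots\subset L_n$ with $\dim L_j=j$. Adding the subspaces $L_j^\perp$ embeds it in the type A flag variety of ranks $k,\dots,N-k$. Let $\Dr^{\geq0}_{k,N}$ be the nonnegative flag Dressian of these ranks, recalled in Section~\ref{sec:fold}. For $I\subseteq[N]$ put $I^\perp=[N]\setminus\{N+1-i:i\in I\}$. A tuple $\mu=(\mu_j)$ of tropical Pl\"ucker vectors is \emph{self-dual} if $\mu_{N-j}(I^\perp)=\mu_j(I)$, up to an additive constant depending on $j$.

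\begin{maintheorem}\label{thm:B}
In types B and C, for $1\leq k\leq n$, the valuations of the Pl\"ucker coordinates of points of $(G/P_k)^{\geq0}(\KK)$ are exactly the self-dual points of $\Dr^{\geq0}_{k,N}$. In particular, every self-dual positively oriented flag matroid of ranks $k,\dots,N-k$ is realized by a real point of $(G/P_k)^{\geq 0}$.
\end{maintheorem}

We do not treat other partial flag varieties. Section~\ref{sec:examples} shows that neither theorem extends to all of them.

\subsection*{Previous works}
Outside type A, the implication (1)$\implies$(2) follows readily from Tsukerman and Williams \cite{TW}. Caselli, D'Adderio and Marietti \cite{CDM} proved that Bruhat intervals in finite Coxeter groups are Coxeter matroids. Knutson, Sanchez and Sherman-Bennett \cite{KSS} construct particular subdivisions of permutahedra into Bruhat interval polytopes and study their regularity. To our knowledge, the converse implications in Theorem~\ref{thm:A} were known only in type A.

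When $h$ is finite, the points in (1) have an algebraic description by the tropical Pl\"ucker relations of Berenstein and Zelevinsky \cite{BZ}; see Kamnitzer \cite{Kam}. Propagating values from one reduced word to another across polygons is an idea from these papers. Here the polygons are arbitrary two-dimensional Bruhat interval polytopes, which lets us treat every cell of $(G/B)^{\geq0}$. The paths we use are the coherent monotone paths of Billera and Sturmfels \cite{BS}. For the Lagrangian Grassmannian, the matroid statement in Theorem~\ref{thm:B} also follows from \cite{ARW} and the work of Karpman \cite{Kar}.

\subsection*{Organization}
Section~\ref{sec:background} collects the results we quote. Section~\ref{sec:edges} proves (1)$\implies$(2)$\iff$(3). Section~\ref{sec:unique} shows that a height satisfying (3) is determined by its values on one chain, and Section~\ref{sec:exist} completes the proof of Theorem~\ref{thm:A}. Section~\ref{sec:fold} proves Theorem~\ref{thm:B}, and Section~\ref{sec:examples} gives two counterexamples.

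\section{Total positivity over real closed fields}\label{sec:background}

The set $(G/B)^{>0}$ is semialgebraic, and $(G/B)^{\geq0}$ is its closure. Both therefore have points over any real closed field. The two facts below are first-order statements, so they hold over any such field by the Tarski principle \cite{BCR}. We normalize signs so that the $\Delta_x$ are positive on $(G/B)^{>0}$.

\begin{prop}[{\cite[\S7]{TW}; see also \cite{BH}}]\label{prop:support}
For $p\in(G/B)^{\geq0}$, the set $\{x:\Delta_x(p)\neq0\}$ is a Bruhat interval. Every interval $[v,w]$ occurs, namely for $p$ in the cell of Rietsch \cite{Rie} indexed by $(v,w)$.
\end{prop}

\begin{prop}[\cite{BZ}]\label{prop:chamber}
Let $s_{i_1}\cdots s_{i_L}$ be a reduced word for the longest element $w_0$, and put $x_j=s_{i_1}\cdots s_{i_j}$. Then the positive values $\Delta_{x_0}(p),\dots,\Delta_{x_L}(p)$ can be prescribed arbitrarily, up to a common scalar, by a point $p\in(G/B)^{>0}$.
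\end{prop}

Indeed, the Chamber Ansatz of \cite{BZ} shows that the generalized minors $\Delta_{x_j\omega_{i_j}}$, for $1\leq j\leq L$, give a bijection from $U_-^{>0}$ to $\RR_{>0}^L$. The ratio $\Delta_{x_j}/\Delta_{x_{j-1}}$ is a positive power of $\Delta_{x_j\omega_{i_j}}/\Delta_{x_{j-1}\omega_{i_j}}$, so these ratios are obtained from the minors by an invertible triangular change of variables.

If $R$ is real closed, so is the Hahn field $R((z^\RR))$. We will use the following lemma for both $R=\RR$ and $R=\KK$.

\begin{lem}\label{lem:initial}
Let $p\in(G/B)^{\geq0}(R((z^\RR)))$ have valuation $h$, and let $c_x\in R$ be the leading coefficient of $\Delta_x(p)$. For each cell $M$ of $h$, there is $q\in(G/B)^{\geq0}(R)$ with $\Delta_x(q)=c_x$ for $x\in M$ and $\Delta_x(q)=0$ for $x\notin M$.
\end{lem}

\begin{proof}
Write $M=M_\xi(h)$. The positive torus element $z^\xi$ preserves $(G/B)^{\geq0}$ and multiplies $\Delta_x$ by $z^{\langle\xi,x\lambda\rangle}$. Represent $z^\xi p$ by a vector in $V_\lambda$ whose coordinates in a weight basis have minimal valuation $0$, and reduce it modulo the maximal ideal. A closed semialgebraic subset of $\mathbb P(V_\lambda)$ is a finite union of sets given by weak inequalities \cite{BCR}, so the reduction $q$ lies in $(G/B)^{\geq0}(R)$. Some $\Delta_x(q)$ is nonzero, so the minimal valuation is attained at an extremal coordinate. Hence the extremal coordinates that survive are exactly those indexed by $M$.
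\end{proof}

\section{Edges and the proof of (1)\texorpdfstring{$\implies$}{=>}(2)\texorpdfstring{$\iff$}{<=>}(3)}\label{sec:edges}

The points $x\lambda$ lie on a sphere. Thus each $x\in M$ gives a vertex of $P(M)$, an edge of a height has exactly two elements, and every edge of $P(\supp h)$ is an edge of $h$.

\begin{proof}[Proof of Theorem~\ref{thm:A} (1)$\implies$(2)$\implies$(3)]
The first implication is Lemma~\ref{lem:initial} combined with Proposition~\ref{prop:support}. The second holds because an interval with two elements is a cover relation.
\end{proof}

\begin{defn}
A \emph{Bruhat height} is a height satisfying (3). For $M\subseteq W$, we write $0_M$ for the height equal to $0$ on $M$ and to $\infty$ elsewhere.
\end{defn}

The restriction of a Bruhat height to a face of $P(\supp h)$ is again a Bruhat height. Applying (1)$\implies$(3) to a real point shows that $0_{[v,w]}$ is a Bruhat height for all $v\leq w$.

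\subsection{Sweeps}
Fix a real coweight $\eta$ that is negative on all positive roots. If $x<s_\beta x$ for a positive root $\beta$, then $s_\beta x\lambda-x\lambda$ is a negative multiple of $\beta$. So $\eta$ increases strictly along cover relations.

Let $h$ be a Bruhat height, and let $M$ be a cell of $h$ or $M=\supp h$. No edge of $P(M)$ is level for $\eta$, so $\eta$ has a unique minimum and a unique maximum on $P(M)$. Every vertex is joined to both by monotone edge paths. These two vertices are therefore the least and greatest elements of $M$ in the Bruhat order. Write $v$ and $w$ for those of $\supp h$.

The \emph{sweep} of a coweight $\xi$ is the family of cells $M_{\xi-s\eta}(h)$ for $s\in\RR$. It starts at $\{v\}$ and ends at $\{w\}$. Its cells of positive dimension form a finite sequence in which the greatest element of each is the least element of the next. We call $\xi$ \emph{generic} for $h$ if these cells are all edges. They then form a saturated chain from $v$ to $w$, which we denote $\gamma_\xi(h)$. We will use two elementary observations.
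\begin{enumerate}[label=(S\arabic*)]
\item The coweights whose sweep contains a given $d$-dimensional cell lie in an affine subspace of codimension at least $d-1$. In particular, generic coweights are dense.
\item If $\xi'$ is close enough to $\xi$, then each cell in the sweep of $\xi'$ is contained in a cell in the sweep of $\xi$.
\end{enumerate}
For (S1), the restriction of $\xi-s\eta$ to the directions of the cell is prescribed. For (S2), minimizers are upper semicontinuous, and only a bounded range of $s$ matters.

\subsection{Proof of (3)\texorpdfstring{$\implies$}{=>}(2)}
A \emph{reflection order} is a total order on the positive roots in which each root $a\alpha+b\beta$, with $a,b>0$, lies between $\alpha$ and $\beta$. Label a cover $x\lessdot s_\beta x$ by $\beta$. Dyer proved that, for any reflection order, each Bruhat interval has exactly one maximal chain with increasing labels \cite[Proposition 4.3]{Dye}.

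\begin{prop}\label{prop:interval}
If every edge of $P(M)$ is a cover relation, then $M$ is a Bruhat interval.
\end{prop}

\begin{proof}
We have seen that $M\subseteq[v,w]$ for some $v,w\in M$. Let $u\in[v,w]$. Choose $\xi$ so that $u$ is the unique minimizer of $\xi$ on $P([v,w])$ and the slopes $\langle\xi,\beta\rangle/\langle\eta,\beta\rangle$ of the positive roots are distinct. Ordering the roots by slope gives a reflection order.

An edge with label $\beta$ can occur in the sweep of $\xi$ only when $s$ equals the slope of $\beta$. A cell of dimension at least two has two nonparallel edges, so $\xi$ is generic for both $0_M$ and $0_{[v,w]}$. Moreover, both $\gamma_\xi(0_M)$ and $\gamma_\xi(0_{[v,w]})$ are maximal chains of $[v,w]$ with increasing labels. By Dyer's theorem they coincide. The second contains $u$, so $u\in M$.
\end{proof}

Applying the proposition to each cell proves (3)$\implies$(2). Applying it to $\supp h$ proves (3)$\implies$(4).

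\section{Bruhat heights are determined by one chain}\label{sec:unique}

\subsection{Polygons}
Let $Q$ be a two-dimensional cell of a Bruhat height. The boundary of $P(Q)$ consists of two saturated chains
\[
a_0\lessdot a_1\lessdot\dots\lessdot a_m\quad\text{and}\quad b_0\lessdot b_1\lessdot\dots\lessdot b_m,\qquad a_0=b_0,\quad a_m=b_m,\quad m\geq2,
\]
which we call its \emph{sides}. We say that $a_i$ and $b_i$ have \emph{level} $i$, and we identify elements of $Q$ with vertices of the polygon.

\begin{lem}\label{lem:polygon}
Two Bruhat heights $f,f'$ with support $Q$ that agree on one side of $Q$ are equal.
\end{lem}

\begin{proof}
Suppose they agree on the $a_i$. Every edge of $f$ joins consecutive levels. For $1\leq i\leq m-1$, the diagonal $a_ib_i$ is thus not an edge of $f$ and is crossed by no edge. It lies in a single two-dimensional cell, on which $f$ agrees with an affine function $A_i$. Note that $A_1(a_0)=f(a_0)$ and $A_{m-1}(a_m)=f(a_m)$.

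For $1\leq i\leq m-2$, choose an affine function $H_i$ vanishing at $a_i$ and $b_{i+1}$, and an affine function $K_i$ vanishing at $b_i$ and $a_{i+1}$, both positive on all vertices of level at least $i+2$. Then $H_i(a_{i+1})>0$. The only edges of $f$ that can enter the quadrilateral $a_ib_ib_{i+1}a_{i+1}$ are its two diagonals, and at most one of them does. By convexity,
\[
A_{i+1}-A_i=s_iH_i+r_iK_i\qquad\text{with } s_i,r_i\geq0 \text{ and } s_ir_i=0.
\]
Use primes for the corresponding data of $f'$, and put $E_i=A_i-A_i'$. Then $E_i(a_i)=0$ and
\begin{equation}\label{eq:step}
E_{i+1}=\bigl(E_i+(s_i-s_i')H_i\bigr)+(r_i-r_i')K_i.
\end{equation}
The first summand vanishes at $a_i$. It also vanishes at $a_{i+1}$, because $E_{i+1}$ and $K_i$ do.

We claim that if $i\leq m-2$ and $E_i$ is positive on level $i+1$, then $E_{i+1}$ is positive on level $i+2$. Evaluating the first summand of \eqref{eq:step} at $a_{i+1}$ gives $s_i'>s_i$. Hence $r_i'=0$, and the second summand is nonnegative on level $i+2$. The first summand vanishes on the boundary edge $a_ia_{i+1}$ and takes the value $E_i(b_{i+1})>0$ at $b_{i+1}$. It is therefore positive at every vertex off that edge. This proves the claim.

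Suppose that some $E_i$ is nonzero, and take the least such $i$. If $i=1$, then $E_1$ vanishes on the boundary edge $a_0a_1$. If $i>1$, then \eqref{eq:step} shows that $s_{i-1}=s_{i-1}'$, so $E_i$ is a multiple of $K_{i-1}$. In either case $E_i$ has a constant nonzero sign on level $i+1$. Exchanging $f$ and $f'$ if necessary, we may assume the sign is positive. The claim now gives $E_{m-1}(a_m)>0$, contradicting $f(a_m)=f'(a_m)$. So all $E_i$ vanish, and $f(b_i)=f'(b_i)$ for every $i$.
\end{proof}

\begin{rem}\label{rem:equations}
Let $f$ be a real function on $Q$. For vertices $y$ and $y'$ of levels $i-1$ and $i+1$, interpolate $f$ linearly along the segments $yy'$ and $a_ib_i$. Let $D_i(y,y')$ be the first value minus the second at the point where they cross. Then $f$ is a Bruhat height if and only if
\[
\min_{y,y'}D_i(y,y')=0\qquad\text{for all }1\leq i\leq m-1.
\]
Indeed, these equations say that the lower hulls over the regions between consecutive diagonals $a_ib_i$ fit together with no fold along those diagonals. Any two vertices of consecutive levels form a cover, since Bruhat intervals of length two have four elements. Thus each equation in condition (4) is a minimum of at most four linear forms, in every Lie type.
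\end{rem}

\subsection{Propagation}
The next statement allows the polygons to be cells of a subdivision as well as faces of a polytope. Both cases will be needed.

\begin{prop}\label{prop:unique}
Let $h$ be a Bruhat height. Let $f$ and $f'$ be real functions on $\supp h$ whose restrictions to every two-dimensional cell of $h$ are Bruhat heights. If $f=f'$ on $\gamma_\xi(h)$ for one generic $\xi$, then $f=f'$.
\end{prop}

\begin{proof}
By (S1), there is a finite union of affine subspaces of codimension at least two, outside of which all sweeps have cells of dimension at most two. Its complement $X$ is connected, open and dense. Let $Z$ be the set of coweights $\zeta$ such that $f=f'$ on every cell in the sweep of $\zeta$. By (S2) the set $Z$ is open. It is nonempty, so it meets $X$.

We show that $Z\cap X$ is closed in $X$. Let $\zeta\in X$ be a limit of points of $Z$. There are generic points $\zeta'\in Z$ arbitrarily close to $\zeta$. By (S2), the chain $\gamma_{\zeta'}(h)$ runs along edges of the cells in the sweep of $\zeta$. It therefore contains each of these cells that is a vertex or an edge, and a whole side of each that is a polygon. Lemma~\ref{lem:polygon} gives $\zeta\in Z$.

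Hence $X\subseteq Z$. Each $x\in\supp h$ is the only element of $M_\zeta(h)$ for a nonempty open set of $\zeta$, so $f(x)=f'(x)$.
\end{proof}

\section{Existence and the proof of (3)\texorpdfstring{$\implies$}{=>}(1)}\label{sec:exist}

For an interval $M$, let $\cB(M)\subseteq\RR^M$ be the set of Bruhat heights with support $M$. Every edge of a coarsening of a subdivision is an edge of that subdivision. So $\cB(M)$ is a union of closed cones of the secondary fan of $P(M)$. Put $L=\ell(w_0)$.

\subsection{The totally positive part}
Fix a chain $\gamma_0=\gamma_\xi(0_W)$. The edges of $P(W)$ are the pairs $\{x,xs_i\}$, so $\gamma_0$ consists of the $L+1$ prefixes of a reduced word for $w_0$.

\begin{prop}\label{prop:top}
The restriction map $\cB(W)\to\RR^{\gamma_0}$ is a homeomorphism.
\end{prop}

\begin{proof}
It is injective by Proposition~\ref{prop:unique} applied to $0_W$. Given $f\in\RR^{\gamma_0}$, Proposition~\ref{prop:chamber} gives $p\in(G/B)^{>0}(\KK)$ with $\Delta_x(p)=t^{f(x)}$ for $x\in\gamma_0$. The valuation of $p$ lies in $\cB(W)$ and extends $f$. Finally, a linear map that is injective on a finite union of closed polyhedral cones is a closed map on that union.
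\end{proof}

\subsection{The boundary}
Fix $v\leq w$, and choose a real point of $(G/B)^{\geq0}$ with support $[v,w]$. By the curve selection lemma \cite{BCR}, it is the reduction of a point of $(G/B)^{>0}(\KK)$. The valuation of that point is a height $h_0\in\cB(W)$, which we may normalize to be zero on $[v,w]$ and positive elsewhere. Let
\[
C=\{f\in\RR^W: h_0+\varepsilon f\in\cB(W)\text{ for all small }\varepsilon>0\}
\]
be the tangent cone of $\cB(W)$ at $h_0$. For small $\varepsilon$, the cells of $h_0+\varepsilon f$ are the cells of the restrictions of $f$ to the cells of $h_0$. So $f\in C$ if and only if $f$ restricts to a Bruhat height on each cell of $h_0$.

\begin{prop}\label{prop:boundary}
Let $\gamma=\gamma_\xi(0_{[v,w]})$ for a generic $\xi$. The restriction map $C\to\cB([v,w])$ is surjective, and the restriction map $\cB([v,w])\to\RR^\gamma$ is bijective.
\end{prop}

\begin{proof}
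For small $\varepsilon>0$, the sweep of $\varepsilon\xi$ for $h_0$ contains all edges of $\gamma$. By (S1) and (S2), we can perturb $\varepsilon\xi$ to a coweight $\xi'$ that is generic for $h_0$ and such that $\gamma'=\gamma_{\xi'}(h_0)$ contains $\gamma$. The chain $\gamma'$ is saturated from $e$ to $w_0$, so it has $L+1$ elements.

By Proposition~\ref{prop:unique} applied to $h_0$, the restriction map $C\to\RR^{\gamma'}$ is injective. Near $h_0$, the set $\cB(W)$ coincides with $h_0+C$. By Proposition~\ref{prop:top}, a neighborhood of $0$ in $C$ is therefore a topological manifold of dimension $L+1$. Invariance of domain shows that the image of $C$ contains a neighborhood of $0$ in $\RR^{\gamma'}$. This image is a cone, so it is all of $\RR^{\gamma'}$.

It follows that the composition $C\to\cB([v,w])\to\RR^\gamma$ is surjective. The second map is injective by Proposition~\ref{prop:unique} applied to $0_{[v,w]}$. Both assertions follow.
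\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} (3)$\implies$(1)]
Let $h$ be a Bruhat height. Its support is an interval $[v,w]$ by Proposition~\ref{prop:interval}. Take $h_0$ and $C$ as above, and use Proposition~\ref{prop:boundary} to extend $h|_{[v,w]}$ to some $f\in C$. By Proposition~\ref{prop:chamber}, there is a totally positive point $p$ over $\KK((z^\RR))$ with
\[
\Delta_x(p)=t^{f(x)}z^{h_0(x)}\qquad\text{for }x\in\gamma_0.
\]
By Lemma~\ref{lem:initial} and Proposition~\ref{prop:support}, the $z$-valuation of $p$ is a Bruhat height. It agrees with $h_0$ on $\gamma_0$, so it equals $h_0$.

Let $c_x\in\KK$ be the leading coefficient of $\Delta_x(p)$, and put $f'(x)=\val c_x$. For each cell $M$ of $h_0$, Lemma~\ref{lem:initial} gives a point $q_M\in(G/B)^{\geq0}(\KK)$ whose valuation is $f'$ on $M$ and $\infty$ elsewhere. By (1)$\implies$(3), we have $f'\in C$. For small $\varepsilon$, the heights $h_0+\varepsilon f$ and $h_0+\varepsilon f'$ lie in $\cB(W)$ and agree on $\gamma_0$. Hence $f=f'$, and $q_{[v,w]}$ has valuation $h$.
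\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} (4)$\implies$(3)]
Let $\supp h=[v,w]$. By Proposition~\ref{prop:boundary}, some $h'\in\cB([v,w])$ agrees with $h$ on $\gamma$. Proposition~\ref{prop:unique} applied to $0_{[v,w]}$ gives $h=h'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (a) follows from Theorem~\ref{thm:A} for $0_M$ and the Tarski principle. For (b), Proposition~\ref{prop:boundary} shows that the secondary cones contained in $\cB([v,w])$ project isomorphically to the cones of a complete fan in $\RR^\gamma$. This space has dimension $\ell(w)-\ell(v)+1$. Now take the quotient by the affine functions on $P$, which form a space of dimension $\dim P+1$.
\end{proof}

\section{Folding and the proof of Theorem~\ref{thm:B}}\label{sec:fold}

\subsection{The type A Dressian}
Consider tuples $\mu=(\mu_k,\dots,\mu_{N-k})$, where $\mu_j\colon\binom{[N]}{j}\to\RR\cup\{\infty\}$ is taken up to an additive constant. We write $Sab$ for $S\cup\{a,b\}$. The tuple lies in $\Dr^{\geq0}_{k,N}$ if its supports form a flag matroid and
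\begin{align*}
\mu_j(Sac)+\mu_j(Sbd)&=\min\{\mu_j(Sab)+\mu_j(Scd),\ \mu_j(Sad)+\mu_j(Sbc)\},\\
\mu_j(Sb)+\mu_{j+1}(Sac)&=\min\{\mu_j(Sa)+\mu_{j+1}(Sbc),\ \mu_j(Sc)+\mu_{j+1}(Sab)\},
\end{align*}
whenever $a<b<c<d$ (respectively $a<b<c$) lie outside $S$ and the terms are defined. The positively oriented flag matroids are the points with values in $\{0,\infty\}$.

We quote two parts of \cite[Theorem A]{BEW}. First, $\Dr^{\geq0}_{k,N}$ is the closure of the set of valuations of Pl\"ucker nonnegative flags. Second, each of its points induces a subdivision into flag positroid polytopes. For a complete tuple $\nu\in\Dr^{\geq0}_{1,N}$, the second part says that
\[
h_\nu(x):=\sum_{j=1}^{N-1}\nu_j(x[j]),\qquad x[j]=\{x(1),\dots,x(j)\},
\]
is a Bruhat height on $\mathfrak S_N$ for the weight $\rho$. It also says that, for each $\xi\in\RR^N$, the minimizers of the functions $I\mapsto\nu_j(I)+\sum_{i\in I}\xi_i$ form a flag matroid. Consequently, $x\in M_\xi(h_\nu)$ if and only if $x[j]$ is such a minimizer for every $j$.

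\begin{lem}\label{lem:recover}
The height $h_\nu$ determines $\nu\in\Dr^{\geq0}_{1,N}$.
\end{lem}

\begin{proof}
The support of $\nu_j$ is $\{x[j]:x\in\supp h_\nu\}$, since the supports form a flag matroid. If $M_\xi(h_\nu)=\{x,y\}$ is an edge, then $x[j]$ and $y[j]$ are both minimizers, so $\xi$ determines $\nu_j(x[j])-\nu_j(y[j])$. The edges of $h_\nu$ connect its support.
\end{proof}

\subsection{The embedding}
Give $G$ the pinning of \cite[\S2]{BBEG}. We use the following consequences of its compatibility with the standard pinning of $GL_N$ \cite[Lemma 3.3, Corollary 3.4, Proposition 4.4]{BBEG}.
\begin{itemize}
\item The variety $G/B$ consists of the complete flags with $L_{N-j}=L_j^\perp$.
\item For any subspace $L$, we have $\Delta_{I^\perp}(L^\perp)=\Delta_I(L)$ up to a common scalar.
\item Every point of $(G/B)^{\geq0}$ is Pl\"ucker nonnegative.
\end{itemize}
The set $(G/P_k)^{\geq0}$ is the image of $(G/B)^{\geq0}$. Hence valuations of its points are self-dual points of $\Dr^{\geq0}_{k,N}$. It remains to prove the converse.

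Let $\sigma$ be conjugation by the longest element of $\mathfrak S_N$, acting on $\RR^N$ by $(\sigma\xi)_i=-\xi_{N+1-i}$. The Weyl group $W$ of $G$ is the subgroup fixed by $\sigma$, with the induced Bruhat order; see \cite[\S8.1]{BB}. Take $\lambda=(N-1,N-3,\dots,N+1-2n)$, the restriction of $\rho$ to the torus of $G$. For $x\in W$, the product $\prod_j\Delta_{x[j]}$ restricts on $G/B$ to a nonzero multiple of $\Delta_x$, since extremal weight spaces are lines. The coweights of $G$ are the $\sigma$-fixed vectors $\xi$, and for these $\langle\xi,x\rho\rangle=\langle\xi,x\lambda\rangle$. We use one $\sigma$-fixed $\eta$ for both groups.

\begin{lem}\label{lem:fold}
Let $h$ be a $\sigma$-invariant Bruhat height on $\mathfrak S_N$. Then $h|_W$ is a Bruhat height on $W$, and it determines $h$ among $\sigma$-invariant Bruhat heights.
\end{lem}

\begin{proof}
For a $\sigma$-fixed $\xi$, the cell $M_\xi(h)$ is a $\sigma$-stable interval, so its endpoints lie in $W$. Hence $M_\xi(h|_W)=M_\xi(h)\cap W$ is an interval of $W$. This proves the first assertion. In the same way, the endpoints of $\supp h=[v,w]$ are those of $\supp h|_W$.

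Let $h'$ be a second such height with $h'|_W=h|_W$. Choose a $\sigma$-fixed $\xi$ that is generic for $0_{[v,w]\cap W}$. Let $F=[x,y]$ be a cell of positive dimension in the sweep of $\xi$ for $0_{[v,w]}$. Then $F\cap W=\{x,y\}$. Choose $c\in\RR$ so that $u\mapsto h(u)+c\langle\eta,u\rho\rangle$ takes the same value at $x$ and $y$. The cell $M_{c\eta}(h|_F)$ is a $\sigma$-stable interval, so it contains $x$ or $y$. It therefore contains both, and equals $F$. Thus this function is constant on $F$. The same holds for $h'$, with the same $c$ and the same constant.

So $h=h'$ on the whole sweep of $\xi$. By (S2), they agree on $\gamma_{\xi'}(0_{[v,w]})$ for a nearby generic $\xi'\in\RR^N$. Proposition~\ref{prop:unique} gives $h=h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mu\in\Dr^{\geq0}_{k,N}$ be self-dual. We first extend it to a self-dual complete tuple, following the reduction in \cite[\S4.3]{BBEG}. By Bloch and Karp \cite[Theorem 1.1]{BK}, a Pl\"ucker nonnegative flag of consecutive ranks extends to a Pl\"ucker nonnegative complete flag. Since tropical projective spaces are compact, passing to a limit extends $\mu$ to some $\tilde\mu\in\Dr^{\geq0}_{1,N}$. The dual tuple $\tilde\mu^\perp_j(I)=\tilde\mu_{N-j}(I^\perp)$ also lies in $\Dr^{\geq0}_{1,N}$ and also extends $\mu$. Put
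\[
\nu_j=\tilde\mu_j\quad\text{for }j\leq N-k,\qquad \nu_j=\tilde\mu_j^\perp\quad\text{for }j\geq k.
\]
Any two consecutive entries of $\nu$ come from $\tilde\mu$ or from $\tilde\mu^\perp$. The conditions defining the Dressian involve only consecutive entries, so $\nu$ is a self-dual point of $\Dr^{\geq0}_{1,N}$.

Since $\sigma(x)[j]=x[N-j]^\perp$, the height $h_\nu$ is $\sigma$-invariant. By Lemma~\ref{lem:fold} and Theorem~\ref{thm:A}, its restriction to $W$ is the valuation of a point $p\in(G/B)^{\geq0}(\KK)$. Let $\nu'$ be the valuation of the Pl\"ucker coordinates of $p$. Then $h_{\nu'}$ is a $\sigma$-invariant Bruhat height that agrees with $h_\nu$ on $W$, after adding a constant. Lemmas~\ref{lem:fold} and~\ref{lem:recover} give $\nu'=\nu$. The image of $p$ in $G/P_k$ has valuation $\mu$.

The assertion about flag matroids is the case of values in $\{0,\infty\}$, together with the Tarski principle.
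\end{proof}

\section{Counterexamples for other partial flag varieties}\label{sec:examples}

\begin{eg}[Type C]
The ranks in Theorem~\ref{thm:B} cannot be arbitrary. Let $L$ be the line spanned by $\mathbf e_1+\mathbf e_{2n}$. The flag $L\subset L^\perp$ is Pl\"ucker nonnegative, so its valuation is self-dual and satisfies every positive tropical Pl\"ucker relation. Any nonnegative line with the same support is a translate of $L$ by the positive torus. By \cite[Lemma 5.1]{BBEG}, no such line is Lusztig nonnegative for $\operatorname{Sp}_{2n}$.
\end{eg}

\begin{eg}[Type D]
On a general partial flag variety, the subdivision does not decide whether a height is realizable. Consider the quadric
\[
p_1p_{\bar1}-p_2p_{\bar2}+p_3p_{\bar3}-p_4p_{\bar4}=0
\]
for $\operatorname{SO}_8$, with the pinning of \cite[\S6.2]{BBEG}. Its polytope is a cross-polytope. A finite height $h$ induces a subdivision that depends only on the set of $i$ minimizing $d_i=h(i)+h(\bar i)$.

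The function $p_3p_{\bar3}-p_4p_{\bar4}$ is unchanged by the generators $y_1(m)$, $y_3(m)$ and $y_4(m)$, while $y_2(m)$ adds $mp_2p_{\bar3}$ to it. It is therefore nonnegative on the Lusztig nonnegative part, and every realizable height has $d_3\leq d_4$. The point
\[
y_1(t^{-1})\,y_2(1)\,y_4(1)\,y_3(1)\,y_2(1)\,y_1(1)\,\mathbf e_1
\]
has $(d_1,d_2,d_3,d_4)=(-1,-1,0,0)$. Increasing $h(3)$ by $1$ leaves the subdivision unchanged and produces a height that is not realizable.
\end{eg}

\end{document}
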